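\documentclass[journal,onecolumn]{IEEEtran}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\artanh}{artanh}
\def\eqdef{\triangleq}
\def\EE{\mathbb{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\begin{document}
\title{A Short Derivation of the Exponents of Rectangles for Correlated Binary Strings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ and $Y$ be uniform $\rho$-correlated binary strings of length $n$, and let $A$ and $B$ be sets of prescribed exponential sizes. Ordentlich, Polyanskiy and Shayevitz found, to first order, the exponent of the largest value of $\Pr(X\in A,Y\in B)$ as $\rho\to1$ (for equal sizes), and that of the smallest value as $\rho\to0$. We give one short proof of both results, using only induction on $n$, elementary calculus and Chebyshev's inequality. Its main step is that a concave function fixing $0$ and $1$ lies above the diagonal between these points and below it afterwards. The same argument gives the exact exponents for every $\rho$, and so reproves the conjecture of these authors, settled by Yu, that Hamming balls are optimal.
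\end{abstract}

\section{Introduction}

Let $X,Y\in\{-1,1\}^n$ be uniform strings with correlation $-1<\rho<1$, i.e., with joint law
\begin{equation}
P_\rho(x,y)=\prod_{i=1}^n\frac{1+\rho x_iy_i}{4}.
\end{equation}
This note concerns the following question: \textit{given only the sizes of $A,B\subset\{-1,1\}^n$, what are the extreme values of $P_\rho(A\times B)$?}

For $\rho\ge0$ and $|A|=|B|=\eta2^n$, hypercontractivity and its reverse form place this probability between $\eta^{2/(1-\rho)}$ and $\eta^{2/(1+\rho)}$, see~\cite{morss06,ODonnell}. These bounds miss the correct exponent when $\eta$ is exponentially small. To study that regime, Ordentlich, Polyanskiy and Shayevitz~\cite{ops20} introduced, for fixed $0<\alpha,\beta<1$, the quantities
\begin{align}
\overline{E}(\alpha,\beta,\rho)&\eqdef\inf_{\{A_n\},\{B_n\}}\ \liminf_{n\to\infty}\ -\frac1n\log P_\rho(A_n\times B_n),\\
\underline{E}(\alpha,\beta,\rho)&\eqdef\sup_{\{A_n\},\{B_n\}}\ \limsup_{n\to\infty}\ -\frac1n\log P_\rho(A_n\times B_n),
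\end{align}
where the sequences of sets $A_n,B_n\subset\{-1,1\}^n$ are subject to
\begin{equation}\label{eq:sizes}
|A_n|=2^{n\alpha+o(n)},\qquad |B_n|=2^{n\beta+o(n)}.
\end{equation}
They conjectured that, for $\rho>0$, concentric Hamming balls attain $\overline E$ and balls with opposite centers attain $\underline E$. Since $P_\rho(A\times B)=P_{-\rho}(A\times(-B))$, both exponents are even in $\rho$. We allow negative $\rho$ because this lets us treat the two problems together.

\emph{Notation:} We write $\log$ for the binary logarithm and $\ln$ for the natural one. The binary entropy function is $h$, its inverse with values in $[0,1/2]$ is $h^{-1}$, and $p*q\eqdef p(1-q)+q(1-p)$. Constants in $O(\cdot)$ depend only on $\alpha$ and $\beta$.

\vspace{2mm}

We prove the two main results of~\cite{ops20}, where the error terms are stated as $o(1-\rho)$ and $o(\rho)$.

\begin{theorem}\label{thm:max}
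As $\rho\uparrow1$,
\begin{equation}
\overline{E}(\alpha,\alpha,\rho)=(1-\alpha)+\frac{\frac12-\sqrt{h^{-1}(\alpha)(1-h^{-1}(\alpha))}}{\ln2}\,(1-\rho)+O\big((1-\rho)^2\big).
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:min}
As $\rho\downarrow0$,
\begin{equation}
\underline{E}(\alpha,\beta,\rho)=(1-\alpha)+(1-\beta)+\frac{1-2\big(h^{-1}(\alpha)*h^{-1}(\beta)\big)}{\ln2}\,\rho+O(\rho^2).
\end{equation}
\end{theorem}

Both theorems are consequences of Propositions~\ref{prop:shells} and~\ref{prop:converse}. The first, in Section~\ref{sec:shells}, computes the probability of a pair of thin spherical shells. The second, in Section~\ref{sec:converse}, shows that on the exponential scale these shells are the most likely pair if $\rho>0$, and the least likely pair if $\rho<0$. Section~\ref{sec:limits} expands the resulting exponent in the two limits.

In~\cite{ops20} the two theorems have unrelated proofs. Theorem~\ref{thm:max} rests on the improved hypercontractive inequality of Polyanskiy and Samorodnitsky~\cite{ps19}, whose exponent solves a differential equation. Theorem~\ref{thm:min} rests on an entropy bound for the average distance between two sets. Both also require the distance distribution of a pair of spheres. Kirshner and Samorodnitsky~\cite{ks21} determined $\overline E(\alpha,\alpha,\rho)$ for all $\rho$ from a moment comparison with Krawchouk polynomials.

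The closest work is the proof of the full conjecture, which has two parts. Yu, Anantharam and Chen~\cite{yac21} and Yu~\cite{yuBL} expressed the exponents as convex and concave envelopes of single-letter quantities. Yu~\cite{yuConv} then showed that taking envelopes is unnecessary. He did so by describing the optimizers of a Lagrangian for every relevant choice of multipliers. This involves counting the roots of a stationarity equation in the manner of Nair and Wang~\cite{nw16}, a study of boundary cases that uses classical hypercontractivity, and a further duality argument for $\underline E$.

We also reduce to a single letter, but we read the multipliers off the shells in advance. It then suffices to check that one given point is a global extremum, and the signs of two partial derivatives settle this (Lemma~\ref{lem:twopoint}). No envelopes, root counting, duality or hypercontractive inequalities are needed.

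\begin{remark}
The contribution of this note is the shortcut just described; the exponents themselves are known, and several ingredients are borrowed. Equations~\eqref{eq:tilt} below are, in other variables, the stationarity conditions of~\cite{yuConv}. The change of measure in Proposition~\ref{prop:shells} is Cram\'er's. The induction in Proposition~\ref{prop:converse} is the usual two-function tensorization~\cite{morss06,ODonnell}, applied to sets as in~\cite{kt17}. The function $\phi$ below, and the use of its concavity to locate a fixed point, are familiar from the Ising model on a tree~\cite[Ch.~12]{georgii}. A generalization of the result of~\cite{ks21}, in an unpublished manuscript of Polyanskiy, is reported in~\cite{ks21,yuConv}; we have not seen that manuscript.
\end{remark}

\section{Bounds via Spherical Shells}
\label{sec:shells}

For real $w$, let $\pi_w(x)\eqdef e^{wx}/(2\cosh w)$ be the distribution on $\{-1,1\}$ with mean $\tanh w$. Define $a,b\in(0,1)$ and $u,v>0$ by
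\begin{equation}
a=\tanh u=1-2h^{-1}(\alpha),\qquad b=\tanh v=1-2h^{-1}(\beta).
\end{equation}
Then $\pi_u$ and $\pi_v$ have entropies of $\alpha$ and $\beta$ bits, that is,
\begin{equation}\label{eq:entropy}
\ln(2\cosh u)-ua=\alpha\ln2,\qquad \ln(2\cosh v)-vb=\beta\ln2.
\end{equation}

Fix $\rho\ne0$, and put
\begin{align}
Z(w,z)&\eqdef\EE\, e^{wX_1+zY_1}=\cosh w\cosh z+\rho\sinh w\sinh z,\label{eq:Z}\\
\phi(w)&\eqdef\artanh(\rho\tanh w).
\end{align}
The addition formula for $\tanh$ gives
\begin{equation}\label{eq:dZ}
\partial_w\ln Z(w,z)=\frac{\tanh w+\rho\tanh z}{1+\rho\tanh w\tanh z}=\tanh\big(w+\phi(z)\big),
\end{equation}
and symmetrically for $\partial_z$. In this section and the next we assume that $\sigma,\tau>0$ satisfy
\begin{equation}\label{eq:tilt}
\sigma+\phi(\tau)=u,\qquad \tau+\phi(\sigma)=v.
\end{equation}
The intermediate value theorem will supply such $\sigma,\tau$ in Section~\ref{sec:limits}. Set
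\begin{equation}\label{eq:I}
I\eqdef\sigma a+\tau b-\ln Z(\sigma,\tau).
\end{equation}

\begin{proposition}\label{prop:shells}
There are sets $A_n,B_n$ satisfying~\eqref{eq:sizes} with $P_\rho(A_n\times B_n)=e^{-nI+o(n)}$.
\end{proposition}

\begin{proof}
Write $S(x)=\sum_i x_i$ and take
\[
A_n=\{x:|S(x)-na|\le n^{2/3}\},\qquad B_n=\{y:|S(y)-nb|\le n^{2/3}\}.
\]
The set $A_n$ is a nonempty union of at most $n+1$ Hamming spheres of radii $nh^{-1}(\alpha)+o(n)$, and similarly for $B_n$. So~\eqref{eq:sizes} follows from $\binom nk=2^{nh(k/n)+o(n)}$. Consider the probability measure
\begin{equation}\label{eq:Q}
Q(x,y)=P_\rho(x,y)\,\frac{e^{\sigma S(x)+\tau S(y)}}{Z(\sigma,\tau)^n}.
\end{equation}
Under $Q$ the pairs $(X_i,Y_i)$ are i.i.d. Their mean is $\nabla\ln Z(\sigma,\tau)$, which equals $(a,b)$ by~\eqref{eq:dZ} and~\eqref{eq:tilt}. Hence $Q(A_n\times B_n)\to1$ by Chebyshev's inequality. The claim follows because $P_\rho(x,y)=e^{-nI+o(n)}Q(x,y)$ uniformly on $A_n\times B_n$.
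\end{proof}

\section{Lower Bound on $\overline{E}$ and Upper Bound on $\underline{E}$}
\label{sec:converse}

We will compare $P_\rho(A\times B)$ with $|A|^s|B|^t$, where
\[
s\eqdef\sigma/u>0,\qquad t\eqdef\tau/v>0.
\]
These exponents are chosen so that $\pi_u(x)^s\pi_v(y)^t$ is proportional to the tilt $e^{\sigma x+\tau y}$ used in~\eqref{eq:Q}. For distributions $p,q$ on $\{-1,1\}$, let
\begin{equation}
F(p,q)\eqdef\sum_{x,y\in\{-1,1\}}\frac{1+\rho xy}{4}\,p(x)^s q(y)^t.
\end{equation}

\begin{lemma}\label{lem:twopoint}
The value $M\eqdef F(\pi_u,\pi_v)$ is the maximum of $F$ if $\rho>0$, and the minimum of $F$ if $\rho<0$.
\end{lemma}

\begin{proof}
As $F$ is continuous, it is enough to consider strictly positive $p,q$. These can be written as $p=\pi_{\lambda u}$ and $q=\pi_{\mu v}$ with $\lambda,\mu$ real. Let
\begin{equation}\label{eq:G}
G(\lambda,\mu)\eqdef\ln F(\pi_{\lambda u},\pi_{\mu v})=\ln Z(\lambda\sigma,\mu\tau)-s\ln(2\cosh\lambda u)-t\ln(2\cosh\mu v).
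\end{equation}
We must show that $\rho G$ is largest at $(1,1)$. Since $G(-\lambda,-\mu)=G(\lambda,\mu)$, we may assume $\mu\ge0$.

By~\eqref{eq:dZ}, together with $su=\sigma$ and $u=\sigma+\phi(\tau)$,
\[
\partial_\lambda G=\sigma\Big[\tanh\big(\lambda\sigma+\phi(\mu\tau)\big)-\tanh\big(\lambda\sigma+\lambda\phi(\tau)\big)\Big].
\]
This has the sign of $\phi(\mu\tau)-\lambda\phi(\tau)$, and $\phi(\tau)$ has the sign of $\rho$. Treating $\partial_\mu G$ in the same way, we find that
\begin{align}
\rho\,\partial_\lambda G&\ \text{ has the sign of }\ f(\mu)-\lambda,&&\text{where } f(\mu)\eqdef\phi(\mu\tau)/\phi(\tau),\label{eq:sign1}\\
\rho\,\partial_\mu G&\ \text{ has the sign of }\ g(\lambda)-\mu,&&\text{where } g(\lambda)\eqdef\phi(\lambda\sigma)/\phi(\sigma).\label{eq:sign2}
\end{align}
The functions $f$ and $g$ fix $0$ and $1$. They are increasing and concave on $[0,\infty)$, because
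\[
\frac{\phi'(w)}{\rho}=\frac{1}{1+(1-\rho^2)\sinh^2w}
\]
is positive and decreasing there. Hence $g\circ f$ is also concave on $[0,\infty)$ and fixes $0$ and $1$.

By~\eqref{eq:sign1}, for each $\mu$ the maximum of $\rho G$ over $\lambda$ is attained at $\lambda=f(\mu)$, where $\partial_\lambda G=0$. By~\eqref{eq:sign2}, the derivative of $\mu\mapsto\rho G(f(\mu),\mu)$ therefore has the sign of $g(f(\mu))-\mu$. By concavity, this is nonnegative on $[0,1]$ and nonpositive on $[1,\infty)$. So the maximum is attained at $\mu=1$ and $\lambda=f(1)=1$.
\end{proof}

\begin{proposition}\label{prop:converse}
If $\rho>0$, then for all $n$ and all $A,B\subset\{-1,1\}^n$,
\begin{equation}\label{eq:converse}
P_\rho(A\times B)\le M^n|A|^s|B|^t=e^{-nI}\left(\frac{|A|}{2^{n\alpha}}\right)^{s}\left(\frac{|B|}{2^{n\beta}}\right)^{t}.
\end{equation}
If $\rho<0$, the same holds with the inequality reversed.
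\end{proposition}

\begin{proof}
The equality holds because $\ln M=G(1,1)=-I-(s\alpha+t\beta)\ln2$, by~\eqref{eq:entropy}, \eqref{eq:I} and~\eqref{eq:G}.

We prove the inequality by induction on $n$. Both sides are $0$ if $A$ or $B$ is empty, so assume that neither is. For $n=0$ both sides are then $1$. For $n\ge1$ and $x,y\in\{-1,1\}$, let $A_x=\{x'\in\{-1,1\}^{n-1}:(x',x)\in A\}$ and $p(x)=|A_x|/|A|$, and define $B_y$ and $q(y)$ likewise. If $\rho>0$, the induction hypothesis and Lemma~\ref{lem:twopoint} give
\begin{align*}
P_\rho(A\times B)&=\sum_{x,y}\frac{1+\rho xy}{4}\,P_\rho(A_x\times B_y)\\
&\le M^{n-1}\sum_{x,y}\frac{1+\rho xy}{4}\,|A_x|^s|B_y|^t
=M^{n-1}F(p,q)\,|A|^s|B|^t\le M^n|A|^s|B|^t.
\end{align*}
If $\rho<0$, both inequalities are reversed.
\end{proof}

Under~\eqref{eq:sizes}, the right side of~\eqref{eq:converse} is $e^{-nI+o(n)}$, which matches Proposition~\ref{prop:shells}. Thus, whenever~\eqref{eq:tilt} has a solution $\sigma,\tau>0$,
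\begin{equation}\label{eq:exact}
\frac{I}{\ln2}=\begin{cases}\overline E(\alpha,\beta,\rho),&\rho>0,\\[1mm] \underline E(\alpha,\beta,\rho)=\underline E(\alpha,\beta,|\rho|),&\rho<0.\end{cases}
\end{equation}

\section{The Limits $\rho\to1$ and $\rho\to0$}
\label{sec:limits}

It remains to solve~\eqref{eq:tilt} and expand $I$. The function $w\mapsto wa-\ln\cosh w$ has a bounded second derivative, and its first derivative vanishes at $w=u$. With~\eqref{eq:entropy}, and the same reasoning for $b$ and $v$, this gives
\begin{equation}\label{eq:flat}
\begin{aligned}
wa-\ln\cosh w&=(1-\alpha)\ln2+O\big((w-u)^2\big),\\
wb-\ln\cosh w&=(1-\beta)\ln2+O\big((w-v)^2\big).
\end{aligned}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
Let $\alpha=\beta$ and $\rho=1-\epsilon\in(0,1)$. The function $\sigma+\phi(\sigma)$ vanishes at $\sigma=0$ and exceeds $u$ at $\sigma=u$, so~\eqref{eq:tilt} has a solution $\sigma=\tau\in(0,u)$. Since $\artanh$ is Lipschitz on $[0,a]$,
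\[
2\sigma-u=\sigma-\phi(\sigma)=\artanh(\tanh\sigma)-\artanh(\rho\tanh\sigma)=O(\epsilon).
\]
By~\eqref{eq:Z} we have $Z(\sigma,\sigma)=(1-\frac\epsilon2)\cosh2\sigma+\frac\epsilon2$. Using~\eqref{eq:flat} at $w=2\sigma$, we get
\begin{align*}
I&=\big[2\sigma a-\ln\cosh2\sigma\big]-\ln\left(1-\frac\epsilon2+\frac{\epsilon}{2\cosh2\sigma}\right)\\
&=(1-\alpha)\ln2+\left(\frac12-\frac1{2\cosh u}\right)\epsilon+O(\epsilon^2).
\end{align*}
Finally, $1/(2\cosh u)=\sqrt{\pi_u(-1)\pi_u(1)}=\sqrt{h^{-1}(\alpha)(1-h^{-1}(\alpha))}$, and~\eqref{eq:exact} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:min}]
In view of~\eqref{eq:exact}, we take $\rho<0$ and expand in $|\rho|$. On $[0,\infty)$ we then have $0\le-\phi\le c$, where $c=\artanh|\rho|=O(|\rho|)$. So the continuous map $\sigma\mapsto u-\phi(v-\phi(\sigma))$ sends $[u,u+c]$ into itself, and has a fixed point $\sigma$ there. Together with $\tau=v-\phi(\sigma)\in[v,v+c]$, it solves~\eqref{eq:tilt}. By~\eqref{eq:Z} and~\eqref{eq:flat},
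\begin{align*}
I&=\big[\sigma a-\ln\cosh\sigma\big]+\big[\tau b-\ln\cosh\tau\big]-\ln(1+\rho\tanh\sigma\tanh\tau)\\
&=(1-\alpha)\ln2+(1-\beta)\ln2+ab\,|\rho|+O(\rho^2).
\end{align*}
Finally, $ab=1-2\big(h^{-1}(\alpha)*h^{-1}(\beta)\big)$, and~\eqref{eq:exact} completes the proof.
\end{proof}

\begin{remark}
Although the theorems do not need it, a few more lines give the whole conjecture of~\cite{ops20}. Fill in the shells to obtain the balls $A_n'=\{S\ge na-n^{2/3}\}$ and $B_n'=\{S\ge nb-n^{2/3}\}$, which still satisfy~\eqref{eq:sizes}. As $\sigma,\tau>0$, we have $P_\rho\le e^{-nI+o(n)}Q$ on $A_n'\times B_n'$, so Proposition~\ref{prop:shells} holds for these balls too. We solved~\eqref{eq:tilt} above for every $\rho<0$. Hence the opposite balls $A_n'$ and $-B_n'$ attain $\underline E$ at every positive correlation.

For $\overline E$, let $\rho>0$ and assume by symmetry that $u\ge v$. Suppose first that $b>\rho a$, i.e., $v>\phi(u)$. Then $\sigma+\phi(v-\phi(\sigma))$ is less than $u$ at $\sigma=0$ and greater than $u$ at $\sigma=u$. So~\eqref{eq:tilt} has a solution with $0<\sigma<u$ and $\tau=v-\phi(\sigma)>0$, and~\eqref{eq:exact} applies. Suppose next that $b\le\rho a$. Given $X=x\in A_n'$, the sum $S(Y)$ has mean at least $nb-\rho n^{2/3}$ and variance at most $n$, so $Y\in B_n'$ with probability $1-o(1)$. The balls then asymptotically meet the trivial bound $P_\rho(A\times B)\le2^{-n}|A|$, and $\overline E=1-\alpha$.
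\end{remark}

\end{document}
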